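\documentclass[10pt]{amsart}

\newcommand{\Ha}{{\bf H}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PSL}{{\bf PSL}(2,\Z)}
\newcommand{\SL}{{\bf SL}(2,\R)}
\newcommand{\Tr}{{\mathcal T}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\IM}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Shortest vectors and covers of punctured surfaces]{Shortest vectors, mean shear and the Weil-Petersson distance between covers of punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 30F60; Secondary 20H10}

\begin{abstract}
We give a short proof of the theorem of Kahn and Markovic that any two punctured hyperbolic surfaces of finite area have finite covers that are arbitrarily close in the normalised Weil-Petersson metric. The only dynamical input is the invariance of Haar measure.
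\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{punctured surface} is a connected hyperbolic Riemann surface of finite area with at least one cusp. A \emph{cover} is always holomorphic, unbranched and of finite degree. Two punctured surfaces rarely have a cover in common, but they always have covers that lie in the same moduli space. The Ehrenpreis conjecture \cite{eh} predicts that such covers can be chosen arbitrarily close to one another. For the Weil-Petersson metric this was proved by Kahn and Markovic \cite{km1}.

\begin{remark}
As in \cite{km1}, the Weil-Petersson metric is divided by the square root of the hyperbolic area of the surface. Without this normalisation, distances would grow on passing to a cover.
\end{remark}

\begin{theorem}[Kahn-Markovic]\label{main}
Let $S$ and $R$ be punctured surfaces and let $\epsilon>0$. There are quasiconformally equivalent covers $S_\epsilon\to S$ and $R_\epsilon\to R$ whose Weil-Petersson distance is less than $\epsilon$.
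\end{theorem}

Our purpose is to give a simpler proof. It also bounds the degrees of the covers by a fixed power of $1/\epsilon$, as was anticipated in \cite{km1}. For closed surfaces the conjecture is known in the stronger Teichm\"uller metric \cite{km2}, with polynomial degree bounds \cite{luo}. We use neither result, and we prove nothing about the Teichm\"uller metric.

Call a surface \emph{modular} if it is the quotient of $\Ha$ by a finite index subgroup of $\PSL$. Any two modular surfaces have a common cover, so it is enough to find a cover of $S$ close to a modular surface. We build it from a random ideal triangle in $S$ whose vertices have been moved to nearby cusps. This plan comes from \cite{km1}. So do the use of the symmetries of orders two and three, and the idea of joining a side that lies deep in a cusp to that cusp. Two changes remove most of the work.

First, the distance to a modular surface is controlled by the \emph{mean} of the absolute values of the shears alone. Hence the part of the cover that repairs the errors need not have bounded shears, and it can be triangulated arbitrarily.

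Second, we choose the nearby cusps as shortest vectors, as in Dirichlet's approximation theorem. This gives worst case bounds for the cost of each repair. In terms of a small parameter $\delta$, there are two kinds of error. One has probability $O(\delta^2)$ and costs $O(\delta^{-1})$ triangles, and the other has probability $O(\delta^4)$ and costs $O(\delta^{-3})$ triangles. These bounds and an area count in the plane replace the Correction lemma, the transport of measure, and the estimates on absorption times and combinatorial lengths in \cite{km1}.

Several other ideas are borrowed. Turning Haar measure into finite gluing data is due to Bowen \cite{bo}. Completing an immersion to a cover is a form of M.~Hall's argument \cite{ha,st}. The description of horoballs by vectors is that of Penner and Epstein-Penner \cite{pe,ep}. The vector field in Section 2 is a modification of Thurston's stretch field \cite{th}; the Weil-Petersson and Thurston norms are compared in \cite{hopp}. For other estimates in terms of shears or lambda lengths see \cite{sww} and the recent preprint \cite{ab}. We claim no priority for estimates of that kind, and we prove the one we need.

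Section 2 bounds the Weil-Petersson distance by the mean shear. Section 3 explains how to complete a collection of triangles to a cover. In Section 4 we state Theorem \ref{weights}, which provides weights on triangles, and deduce Theorem \ref{main} from it. Section 5 constructs the weights.

\section{The mean shear and the Weil-Petersson metric}

In this section $C$ denotes a universal constant that may change from line to line.

\subsection{The normalised metric}
A tangent vector to $\Teich(X)$ at $X$ is a class $[\mu]$ of bounded Beltrami differentials. Its normalised Weil-Petersson norm is given by
\begin{equation}\label{wp}
\|[\mu]\|^2=\inf_{\nu\in[\mu]}\frac{1}{\Area(X)}\int_X|\nu|^2\,dA ,
\end{equation}
the infimum being attained by the harmonic representative \cite{ah}. We write $d_{WP}$ for the resulting distance. The average of $|\nu|^2$ is unchanged when $\nu$ is lifted to a cover $X'\to X$. Therefore the induced map $\Teich(X)\to\Teich(X')$ does not increase $d_{WP}$.

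\subsection{Shears}
Let $T$ be an ideal triangle. Orient each side so that $T$ lies on its left, and let $\ell_T$ be the arclength coordinate on the side that vanishes where the inscribed circle touches it. If $T$ has vertices $0,1,\infty$, its \emph{spike} at $\infty$ is the set $\{0\le x\le1,\ y\ge1\}$. We have $\ell_T=\log y$ on the right side of the spike and $\ell_T=-\log y$ on its left side. The other two spikes, and their coordinates, are obtained by rotating $T$.

Let $X$ be a punctured surface with a geodesic ideal triangulation. If $T$ and $T'$ are the (possibly equal) triangles on the two sides of an edge $e$, then
$$
\ell_T+\ell_{T'}=s_e
$$
is constant along $e$. This number is the \emph{shear} of $e$. The \emph{mean shear} $\bar s$ is the average of $|s_e|$ over all edges.

We recall the standard facts about these coordinates \cite{th,pe2}. A gluing of ideal triangles is complete exactly when the shears around each puncture add up to zero. So regluing the triangles with the shears $ts_e$ gives a punctured surface $X_t$, and $t\mapsto X_t$ is a smooth path in $\Teich(X)$ with $X_1=X$. The triangulation of $X_0$ lifts to the Farey tessellation, whose group of orientation preserving symmetries is $\PSL$. As $X_0$ has finite area, it is modular.

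\subsection{Estimating the distance by the mean shear}
Write $\dot X_t$ for the velocity of the path $X_t$.

\begin{lemma}\label{field}
Suppose that each triangle $T$ of $X$ carries a continuous, piecewise smooth vector field $V_T$ with the following properties.
\begin{enumerate}
\item On each side $V_T=v_T\,\partial/\partial\ell_T$ for some function $v_T$, and $v_T+v_{T'}=s_e$ along each edge $e$.
\item Far enough into each spike, $V_T=(\log y)\,y\,\partial_y$.
\end{enumerate}
Then
$$
\|\dot X_1\|^2\le\frac{1}{\Area(X)}\sum_T\int_T|\nabla V_T|^2\,dA .
$$
\end{lemma}

\begin{proof}
Suppose first that, in place of (2), the fields $V_T$ and $\nabla V_T$ are bounded. For small $\eta$ put $f_\eta(z)=\exp_z(\eta V_T(z))$, $z\in T$. This map is $(1+O(\eta))$-bi-Lipschitz and slides each side along itself, so it is a homeomorphism of $T$. By (1) it changes $\ell_T+\ell_{T'}$ from $s_e$ to $(1+\eta)s_e$. Hence these maps fit together to give a quasiconformal map $X\to X_{1+\eta}$ that respects the markings. Its Beltrami coefficient is $\eta\,\bar\partial V_T+O(\eta^2)$, uniformly. Thus $\dot X_1$ is represented by the differential equal to $\bar\partial V_T$ on $T$. Since $|\bar\partial V_T|\le|\nabla V_T|$, the inequality follows from (\ref{wp}).

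Now assume (2). Let $h$ be the depth in fixed horoball neighbourhoods of the cusps of $X$. For large $H$ put $U_H=\max(h-H,0)\nabla h$ there, and $U_H=0$ elsewhere. This field is continuous on $X$ and tangent to the edges, so the fields $V_T-U_H$ still satisfy (1). Far into a spike $h-\log y$ is constant, so $V_T-U_H$ is a constant multiple of $\nabla h$ where $h\ge H$. The first case therefore applies to $V_T-U_H$. Finally, $\int_X|\nabla U_H|^2\,dA$ is a fixed multiple of $e^{-H}$, and we let $H\to\infty$.
\end{proof}

\begin{theorem}\label{distance}
If $\bar s\le e^{-4}$, then $d_{WP}(X,X_0)\le C\,\bar s^{\,1/10}$.
\end{theorem}

\begin{proof}
We may assume $\bar s>0$. Define $L\ge1$ by $e^{-4L}=\bar s$. Fix once and for all a smooth odd function $\chi_0$ that is the identity on $[-1,1]$ and vanishes outside $[-2,2]$, and put $\chi(\ell)=L\chi_0(\ell/L)$. Then $|\chi|\le CL$ and $|\chi'|,|\chi''|\le C$. On a side $e$ of $T$ we prescribe
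$$
v_T=\begin{cases}\ell_T-\chi(\ell_T-s_e/2)&\text{if }|s_e|\le1,\\ \ell_T&\text{if }|s_e|>1.\end{cases}
$$
As $\chi$ is odd and $\ell_T+\ell_{T'}=s_e$, we have $v_T+v_{T'}=s_e$. Write
$$
v_T=\psi(\ell_T)+w_e(\ell_T),\qquad\text{where }\psi(\ell)=\ell-\chi(\ell).
$$
Thus $w_e(\ell)$ is $\chi(\ell)-\chi(\ell-s_e/2)$ in the first case and $\chi(\ell)$ in the second. In both cases $w_e$ vanishes for $|\ell|\ge3L$, and
$$
|w_e|+|w_e'|\le CL\min(1,|s_e|).
$$
We extend the two summands to $T$ separately.

Let $Z=\psi(\log y)\,y\,\partial_y$ on each spike and $Z=0$ on the rest of $T$. Since $\psi$ is odd, $Z=\psi(\ell_T)\,\partial/\partial\ell_T$ on every side. The field $Z$ vanishes where $\log y\le L$, and elsewhere $|\nabla Z|\le|\psi|+|\psi'|\le C\log y$. Hence
$$
\int_T|\nabla Z|^2\,dA\le C\int_{e^L}^\infty(\log y)^2\,\frac{dy}{y^2}\le CL^2e^{-L}.
$$

Next let $(\ell,\rho)$ be Fermi coordinates about the side $e$, where $\ell$ extends $\ell_T$ and $\rho$ is the distance to $e$. A point of $e$ with $|\ell|\le3L$ is at distance at least $\sinh^{-1}(e^{-3L})$ from the other two sides, and this exceeds $\rho_0=e^{-3L}/2$. So the field
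$$
W_e=w_e(\ell)\max(1-\rho/\rho_0,0)\,\partial_\ell
$$
vanishes on those sides. Its support has area at most $CL\rho_0$, and $|\nabla W_e|\le CL\rho_0^{-1}\min(1,|s_e|)$. Hence
$$
\int_T|\nabla W_e|^2\,dA\le CL^3e^{3L}|s_e|.
$$

Apply Lemma \ref{field} to $V_T=Z+\sum_{e\subset\partial T}W_e$. Each triangle has area $\pi$, and there are $3/2$ times as many edges as triangles, so
$$
\|\dot X_1\|^2\le C\big(L^2e^{-L}+L^3e^{3L}\bar s\big)\le CL^3e^{-L}\le C\,\bar s^{\,1/5}.
$$
For $0<t\le1$ the surface $X_t$ has mean shear $t\bar s$. The same estimate, applied to $X_t$, reads $\|t\dot X_t\|\le C(t\bar s)^{1/10}$. Therefore
$$
d_{WP}(X,X_0)\le C\int_0^1(t\bar s)^{1/10}\,\frac{dt}{t}=10\,C\,\bar s^{\,1/10}.
$$
\end{proof}

\section{Assembling covers from ideal triangles}

From now on we fix a punctured surface $S=\Ha/\Gamma$, where $\Gamma<\SL$ contains $-I$. The constants $C$ may depend on $S$, and on nothing else.

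\subsection{Cusps as vectors}
A nonzero vector $v=(x,y)\in\R^2$ determines the point $x/y\in\partial\Ha$ and the function
$$
\beta_v(g^{-1}i)=\log|gv|^2,\qquad g\in\SL,
$$
on $\Ha$. For $v=(1,0)$ we have $\beta_v(z)=-\log\IM z$. By equivariance, $\beta_v$ is always the signed distance to a horoball $B_v$ based at $x/y$. The signed distance between $B_u$ and $B_v$ is $2\log\lambda(u,v)$, where
$$
\lambda(u,v)=|\det(u,v)|
$$
is the \emph{lambda length} of the geodesic $(u,v)$. To check this, take $u=(1,0)$ and $v=(0,\lambda)$, for which $B_v$ has Euclidean diameter $\lambda^{-2}$.

Choose disjoint embedded closed horoball neighbourhoods of the punctures of $S$. Let $\Lambda\subset\R^2$ be the $\Gamma$-invariant set of vectors $v$ for which $B_v$ is a lift of one of them. Each parabolic fixed point of $\Gamma$ corresponds to exactly one pair $\pm v\in\Lambda$, which we call a \emph{cusp} and denote by $v$. Since the horoballs are disjoint,
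\begin{equation}\label{det}
\lambda(u,v)\ge1\qquad\text{for distinct cusps }u,v.
\end{equation}
Let $u,c,v,c'$ be cusps in cyclic order. The Pl\"ucker relation gives the Ptolemy identity
\begin{equation}\label{ptolemy}
\lambda(u,v)\lambda(c,c')=\lambda(u,c)\lambda(v,c')+\lambda(v,c)\lambda(u,c').
\end{equation}
The shear along $(u,v)$ in this quadrilateral is the logarithm of a cross ratio:
\begin{equation}\label{shear}
\pm s=\log\frac{\lambda(u,c')\lambda(v,c)}{\lambda(u,c)\lambda(v,c')}.
\end{equation}

\begin{definition}
A \emph{marked triangle} is the $\Gamma$-orbit $T$ of a positively oriented triple $(u_0,u_1,u_2)$ of distinct cusps. Its \emph{marked side} is the geodesic from $u_0$ to $u_1$. Its \emph{cost} is
$$
\kappa(T)=\min_w\big(\lambda(u_0,w)+\lambda(w,u_1)\big),
$$
where $w$ runs over the cusps in the closed arc between $u_0$ and $u_1$ that does not contain $u_2$.
\end{definition}

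Thus $T$ is an immersed ideal triangle in $S$ with a chosen side. Taking $w=u_0$ shows that $\kappa(T)\le\lambda(u_0,u_1)$. Since $\Gamma/\pm I$ is torsion free, no element of $\Gamma$ reverses a geodesic, and the three markings of a triangle are distinct.

Take finitely many vectors of $\Lambda$ in a disc of radius $r\ge1$ about the origin and order them by angle. By (\ref{det}), consecutive ones span non-overlapping Euclidean triangles of area at least $1/2$. So the disc contains at most $Cr^2$ vectors of $\Lambda$. In particular the minimum above is attained.

It also follows that, for $M\ge1$, at most $CM^6$ marked triangles have all their lambda lengths at most $M$. Indeed, we can move $u_0$ to one of finitely many fixed vectors, and then use its parabolic stabiliser to arrange $|u_1|\le CM$. Cramer's rule then gives $|u_2|\le CM^2$.

\subsection{The Capping lemma}
Cut $S$ along disjoint geodesics between punctures to obtain an ideal fundamental polygon $P$. We call the $\Gamma$-translates of $P$ \emph{tiles}. Their sides, and the images of these in $S$, are called \emph{standard} geodesics.

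\begin{definition}
A \emph{cap} for the marked triangle $(u_0,u_1,u_2)$ is a triangulated ideal polygon with vertices at cusps that has $(u_0,u_1)$ as a side, lies on the side of it away from $u_2$, and has all its other sides standard. If $(u_0,u_1)$ is standard, this geodesic alone also counts as a cap.
\end{definition}

\begin{lemma}\label{cap}
Every marked triangle $T=(u_0,u_1,u_2)$ has a cap with at most $C\kappa(T)$ edges, each of lambda length at most $C\lambda(u_0,u_1)$.
\end{lemma}

\begin{proof}
Let $K\ge1$ be the largest lambda length between two vertices of $P$. Let $u,v$ be distinct cusps, let $J$ be one of the closed arcs between them, and put $M=\lambda(u,v)$. We claim that there are cusps $u=c_0,c_1,\dots,c_k=v$, in order along $J$, such that each $(c_{i-1},c_i)$ is standard and
\begin{equation}\label{chain}
k\le K^2M,\qquad\lambda(c_i,c_j)\le K^2M\quad\text{for all }i,j.
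\end{equation}

If $(u,v)$ is standard, take $k=1$. Otherwise $(u,v)$ passes through the interiors of finitely many tiles, since it ends at cusps. Their union is an ideal polygon with $u$ and $v$ among its vertices. Let $c_0,\dots,c_k$ be its vertices in $J$. For $0<i<k$ the cusp $c_i$ is a vertex of a tile crossed by $(u,v)$, and this tile has a vertex $c'$ outside $J$. By (\ref{det}) and (\ref{ptolemy}),
$$
\lambda(u,c_i)+\lambda(v,c_i)\le\lambda(u,v)\lambda(c_i,c')\le KM.
$$
Choose the signs of the vectors so that $c_i=a_iu+b_iv$ with $a_i,b_i\ge0$. The last inequality says that $a_i+b_i\le K$. So all the $c_i$ lie in the Euclidean triangle with vertices $0,Ku,Kv$, which has area $K^2M/2$. The Euclidean triangle $(0,c_i,c_j)$ lies inside it and has area $\lambda(c_i,c_j)/2$. The $k$ triangles $(0,c_{i-1},c_i)$ do not overlap, and each has area at least $1/2$. This proves (\ref{chain}).

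Triangulate the ideal polygon $c_0,\dots,c_k$ in any way; it then has $2k-1$ edges. Now let $w$ realise $\kappa(T)$. If $w$ is $u_0$ or $u_1$, use the polygon just constructed for the pair $(u_0,u_1)$. Otherwise use the triangle $(u_0,w,u_1)$ together with the polygons for $(u_0,w)$ and $(w,u_1)$ on its two outer sides.
\end{proof}

\subsection{Closing up}
Consider finitely many immersed ideal triangles in $S$ with vertices at cusps, repetitions being allowed. Two of their sides may be \emph{glued} if they lie over the same geodesic of $S$, with the triangles on opposite sides. We then identify them by the isometry that commutes with the maps to $S$.

\begin{lemma}\label{close}
Suppose that some disjoint pairs of sides have been glued, and that all remaining sides are standard. Then the remaining sides can be glued in pairs, and each component of the result is a cover of $S$.
\end{lemma}

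\begin{proof}
Each triangle maps properly to $S$. Count the preimages of a generic point of $S$ in all the triangles. A glued pair of sides contributes no jump to this number. So it is constant on the complement of the standard geodesics, which is the interior of $P$ and is connected. Its jump across a standard geodesic is the number of unglued sides over that geodesic with their triangle on the left, minus the number with their triangle on the right. These two numbers are therefore equal, and we pair the sides arbitrarily. The resulting surface has no boundary and maps to $S$ by a proper local isometry, which is a finite covering.
\end{proof}

\section{Weights on triangles and the proof of Theorem \ref{main}}

\subsection{The weights}
The following theorem is proved in Section 5.

\begin{theorem}\label{weights}
For every sufficiently small $\delta>0$ there are numbers $p(T)\ge0$ and $p(T,T')=p(T',T)\ge0$, indexed by marked triangles, with the following properties.
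\begin{enumerate}
\item The weight $p(T)$ does not depend on the marking, and $1/2\le\sum_Tp(T)\le1$. If $p(T)>0$, then the sides of $T$ have lambda length at most $C\delta^{-4}$.
\item If $p(T,T')>0$, then the marked sides of $T$ and $T'$ can be glued, and the resulting shear has absolute value at most $C\delta$.
\item The remainders $r(T)=p(T)-\sum_{T'}p(T,T')$ are non-negative, and
$$
\sum_Tr(T)\kappa(T)\le C\delta.
$$
\end{enumerate}
\end{theorem}

\begin{proposition}\label{cover}
For every sufficiently small $\delta>0$, some cover of $S$ has a geodesic ideal triangulation with mean shear at most $C\delta\log(1/\delta)$.
\end{proposition}

\begin{proof}
Let $\Tr$ be the set of marked triangles with $p(T)>0$. By Section 3.1 we have $|\Tr|\le C\delta^{-24}$, and $\kappa\le C\delta^{-4}$ on $\Tr$. Put $N=\lceil\delta^{-53}\rceil$; this only serves to make the rounding errors below negligible.

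Take $\lceil Np(T)\rceil$ copies of each underlying unmarked triangle. Each side of a copy determines a marked triangle, which we call its type. There are $\lceil Np(T)\rceil$ sides of type $T$. For every unordered pair $\{T,T'\}$, glue $\lfloor Np(T,T')\rfloor$ sides of type $T$ to the same number of sides of type $T'$. There are enough sides because $r\ge0$. The case $T=T'$ does not occur, as no element of $\Gamma$ reverses a geodesic.

At most $Nr(T)+|\Tr|+1$ sides of type $T$ are left over. Attach to each of them the cap given by Lemma \ref{cap}. The total number of edges in these caps is at most
$$
C\sum_{T\in\Tr}\big(Nr(T)+|\Tr|+1\big)\kappa(T)\le CN\delta+C\delta^{-52}\le CN\delta.
$$
All unglued sides are now standard, so Lemma \ref{close} produces a triangulated, possibly disconnected, cover of $S$.

This cover has at least $\frac12\sum_TNp(T)\ge N/4$ edges. The edges glued in the first step have $|s_e|\le C\delta$. Every other edge belongs to a cap, so there are at most $CN\delta$ of them. All lambda lengths lie between $1$ and $C\delta^{-4}$, so (\ref{shear}) gives $|s_e|\le C\log(1/\delta)$ for every edge. Hence the mean shear is at most $C\delta\log(1/\delta)$. The same bound holds on at least one component.
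\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{cover} and Theorem \ref{distance}, there are covers $S'\to S$ and $R'\to R$, and modular surfaces $S_0=\Ha/G_1$ and $R_0=\Ha/G_2$, such that
$$
d_{WP}(S',S_0)<\epsilon/2,\qquad d_{WP}(R',R_0)<\epsilon/2
$$
in $\Teich(S_0)$ and $\Teich(R_0)$ respectively. The group $G_1\cap G_2$ has finite index in $\PSL$, so $Y=\Ha/(G_1\cap G_2)$ covers both $S_0$ and $R_0$. The induced map $\Teich(S_0)\to\Teich(Y)$ sends $S_0$ to $Y$, and sends $S'$ to a cover $S_\epsilon$ of $S'$. By Section 2.1, $d_{WP}(S_\epsilon,Y)<\epsilon/2$. In the same way $R'$ has a cover $R_\epsilon\in\Teich(Y)$ with $d_{WP}(R_\epsilon,Y)<\epsilon/2$. So $S_\epsilon$ and $R_\epsilon$ are quasiconformally equivalent, and their distance is less than $\epsilon$ in Teichm\"uller space, hence also in moduli space. \qed

\begin{remark}
For small $\epsilon$ we may take $\delta=\epsilon^{11}$. The surfaces $S'$ and $R'$ have $O(N)$ triangles, so $G_1$ and $G_2$ have index $O(N)$ in $\PSL$. Hence $S_\epsilon\to S$ and $R_\epsilon\to R$ have degree $O(N^2)$. This is $O(\epsilon^{-A})$ for an absolute constant $A$, with an implied constant depending on $S$ and $R$.
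\end{remark}

\section{The shortest vector map and the proof of Theorem \ref{weights}}

\subsection{The shortest vector}
Let $\Omega=\SL/\Gamma$, and let $m$ be the probability measure on $\Omega$ that is invariant under left multiplication. For $g\in\SL$, let $\sigma(g)$ be a cusp $v$ for which $|gv|$ is least. Equivalently, $B_{\sigma(g)}$ is a horoball at least signed distance from $g^{-1}i$. When $\sigma(g)$ is unique we have $\sigma(g\gamma)=\gamma^{-1}\sigma(g)$ for $\gamma\in\Gamma$. The conditions on $g$ used below therefore depend only on $g\Gamma$, and we write $g$ for this coset too.

\begin{lemma}\label{short}
The cusp $\sigma(g)$ is unique for almost every $g$. Moreover, for $0<\eta<1$ the following hold.
\begin{enumerate}
\item We have $|g\sigma(g)|\le C_0$ for every $g$, where $C_0$ depends only on $S$.
\item The set where $|g\sigma(g)|<\eta$ has measure at most $C\eta^2$.
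\item If $k=\left(\begin{smallmatrix}1&\eta\\0&1\end{smallmatrix}\right)$, the set where $\sigma(kg)\ne\sigma(g)$ has measure at most $C\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Omega\to S$ induced by $g\mapsto g^{-1}i$ sends $m$ to the normalised area measure. Statement (1) holds because the complement of the chosen cusp neighbourhoods is relatively compact in $S$. Statement (2) holds because the points at depth more than $2\log(1/\eta)$ in these neighbourhoods have area $C\eta^2$.

Let $E\subset\Ha$ be the set where $\min_v\beta_v$ is attained by two different cusps. Near any point only finitely many cusps compete, and each set $\{\beta_u=\beta_v\}$ is a geodesic. Also, $E$ misses the horoballs, since they are disjoint. So the image of $E$ in $S$ lies in finitely many compact geodesic segments, and its $\eta$-neighbourhood has area at most $C\eta$. The minimising cusp is unique and locally constant off $E$. The points $g^{-1}i$ and $(kg)^{-1}i=g^{-1}(i-\eta)$ are at distance at most $\eta$, and (3) follows.
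\end{proof}

From now on we ignore the null sets on which a shortest vector is not unique.

\subsection{The random triangle}
Let $\delta>0$ be small, and put
$$
\omega=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad
\iota=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
a=\begin{pmatrix}\delta^2&0\\0&\delta^{-2}\end{pmatrix}.
$$
The matrix $\omega$ has order three. It cyclically permutes the vectors $\xi_0=(1,0)$, $\xi_1=(0,1)$, $\xi_2=(-1,-1)$, which represent the points $\infty,0,1$. It also preserves the form
$$
q(x,y)=x^2-xy+y^2,\qquad\tfrac12|v|^2\le q(v)\le\tfrac32|v|^2.
$$
The matrix $\iota$ acts as an involution on $\Omega$. On $\partial\Ha$ it exchanges $\infty$ with $0$, and $1$ with $-1$.

For $j\in\Z/3$ define
$$
u_j(g)=\sigma(a\,\omega^{-j}g).
$$
By Lemma \ref{short}(1),
\begin{equation}\label{dirichlet}
g\,u_j(g)=x\,\xi_j+y\,\xi_{j+1},\qquad|x|\le C_0\delta^{-2},\quad|y|\le C_0\delta^2.
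\end{equation}
We keep only those $g$ that are not too deep in a cusp. Let
$$
\Omega_0=\{g\in\Omega:\ q(gv)\ge\delta^2\text{ for all }v\in\Lambda\}.
$$
This set is $\omega$-invariant, and $m(\Omega\setminus\Omega_0)\le C\delta^2$ by Lemma \ref{short}(2).

For $g\in\Omega_0$ the coefficients in (\ref{dirichlet}) satisfy $q(x,y)\ge\delta^2$, so $|x|\ge\delta/2$. Hence the line through $gu_j(g)$ makes an angle $O(\delta)$ with the line through $\xi_j$. It follows that
$$
T(g)=\big(u_0(g),u_1(g),u_2(g)\big)
$$
is a marked triangle, and it depends only on $g\Gamma$. By (\ref{dirichlet}) its lambda lengths are at most $C\delta^{-4}$. Replacing $g$ by $\omega^{-1}g$ permutes its vertices cyclically. So the weights
$$
p(T)=m\{g\in\Omega_0:\ T(g)=T\}
$$
satisfy part (1) of Theorem \ref{weights}.

The natural neighbour of $T(g)$ across its marked side is $T(\iota g)$. Let $\Omega_1$ be the set of $g$ such that $g,\iota g\in\Omega_0$ and
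\begin{equation}\label{match}
u_1(\iota g)=u_0(g),\qquad u_0(\iota g)=u_1(g).
\end{equation}
This set is $\iota$-invariant, so the weights
$$
p(T,T')=m\{g\in\Omega_1:\ T(g)=T,\ T(\iota g)=T'\}
$$
are symmetric. For $g\in\Omega_1$ the two triangles share their marked side. The map $g$ sends the four vertices $u_0(g),u_1(g),u_2(g),u_2(\iota g)$ to within $O(\delta)$ of $\infty,0,1,-1$ on the circle $\partial\Ha$. So the triangles lie on opposite sides, and the shear is $O(\delta)$. This proves part (2).

The remainder $r(T)$ is the measure of the set of $g\in\Omega_0\setminus\Omega_1$ with $T(g)=T$, so it is non-negative. It remains to prove that
\begin{equation}\label{goal}
\int_{\Omega_0\setminus\Omega_1}\kappa(T(g))\,dm\le C\delta.
\end{equation}

\subsection{The cost of the unmatched sides}

\begin{lemma}\label{cost}
Let $\delta$ be small and $g\in\Omega_0$. Suppose that $w\in\Lambda$, that $gw=(x,y)$ with $xy<0$, and that $|gw|\le\delta^{-3/2}$. Then $\kappa(T(g))\le C\delta^{-2}|gw|$.
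\end{lemma}

\begin{proof}
Write $u_j=u_j(g)$. By (\ref{dirichlet}), $\lambda(u_j,w)\le|gu_j||gw|\le C\delta^{-2}|gw|$. So it suffices to show that $w$ lies in the closed arc between $u_0$ and $u_1$ that does not contain $u_2$. We may assume that $w$ is different from $u_0$ and $u_1$.

Choose signs so that $gu_0=(x_0,y_0)$ and $gu_1=(x_1,y_1)$ have $x_0,y_1>0$. By (\ref{dirichlet}), $|y_0|,|x_1|\le C_0\delta^2$. Hence
$$
\det(u_0,w)=x_0y+O(\delta^{1/2}),\qquad\det(w,u_1)=xy_1+O(\delta^{1/2}).
$$
By (\ref{det}) both determinants have absolute value at least $1$, so they have the signs of $y$ and $x$ respectively. Thus $\det(u_0,w)\det(w,u_1)<0$. The same product with $u_2$ in place of $w$ is positive, because $gu_2$ is nearly parallel to $(1,1)$. So $u_0$ and $u_1$ separate $w$ from $u_2$.
\end{proof}

Split $\Omega_0\setminus\Omega_1$ into the set $A$ where $\iota g\notin\Omega_0$, and the set $B$ where $\iota g\in\Omega_0$ but (\ref{match}) fails.

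\medskip\noindent
{\bf The set $A$.} We have $m(A)\le m(\Omega\setminus\Omega_0)\le C\delta^2$. If $g\in A$, there is $w\in\Lambda$ such that $gw=(x,y)$ satisfies
$$
x^2+xy+y^2=q(\iota gw)<\delta^2\le q(gw)=x^2-xy+y^2.
$$
Hence $xy<0$ and $|gw|<2\delta$. Lemma \ref{cost} gives $\kappa(T(g))\le C\delta^{-1}$.

\medskip\noindent
{\bf The set $B$.} We compute
$$
\omega^{-1}\iota=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\text{so}\qquad
a\,\omega^{-1}\iota=ka,\quad k=\begin{pmatrix}1&\delta^4\\0&1\end{pmatrix}.
$$
Thus $u_1(\iota g)=\sigma(kag)$, while $u_0(g)=\sigma(ag)$. By Lemma \ref{short}(3) and the invariance of $m$, the first equation in (\ref{match}) fails on a set of measure at most $C\delta^4$. The second equation is the first one for $\iota g$. Hence $m(B)\le C\delta^4$.

Let $g\in B$ and put $\eta=\delta/(2C_0)$. The linear map
$$
b(x,y)=\big(\eta(x-y)/2,\ (x+y)/\eta\big)
$$
has determinant one. Let $w=\sigma(bg)$ and write $gw=(x,y)$. Lemma \ref{short}(1) gives $|x+y|\le\delta/2$ and $|x-y|\le C\delta^{-1}$. In particular $|gw|\le C\delta^{-1}$. Since $g\in\Omega_0$,
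$$
(x+y)^2-3xy=q(gw)\ge\delta^2,
$$
and so $xy<0$. Lemma \ref{cost} gives $\kappa(T(g))\le C\delta^{-3}$.

\medskip
The integral in (\ref{goal}) is therefore at most
$$
C\delta^2\cdot\delta^{-1}+C\delta^4\cdot\delta^{-3}=2C\delta.
$$
This proves Theorem \ref{weights}, and completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{ab} M. Abadie, \emph{A Wolpert theorem for shearing coordinates}, arXiv:2611.05045.

\bibitem{ah} L. Ahlfors, \emph{Some remarks on Teichm\"uller's space of Riemann surfaces}, Ann. of Math. 74 (1961), 171--191.

\bibitem{bo} L. Bowen, \emph{Free groups in lattices}, Geom. Topol. 13 (2009), 3021--3054.

\bibitem{eh} L. Ehrenpreis, \emph{Cohomology with bounds}, Symposia Mathematica IV, Academic Press, 1970, 389--395.

\bibitem{ep} D. Epstein, R. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988), 67--80.

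\bibitem{ha} M. Hall, \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949), 421--432.

\bibitem{hopp} Y. Huang, K. Ohshika, H. Pan, A. Papadopoulos, \emph{The earthquake metric on Teichm\"uller space}, arXiv:2404.19515.

\bibitem{km1} J. Kahn, V. Markovic, \emph{Random ideal triangulations and the Weil-Petersson distance between finite degree covers of punctured Riemann surfaces}, arXiv:0806.2304.

\bibitem{km2} J. Kahn, V. Markovic, \emph{The good pants homology and the Ehrenpreis conjecture}, Ann. of Math. 182 (2015), 1--72.

\bibitem{luo} Q. Luo, \emph{The effective Ehrenpreis conjecture}, arXiv:2601.02710.

\bibitem{pe} R. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

\bibitem{pe2} R. Penner, \emph{Decorated Teichm\"uller theory}, European Mathematical Society, 2012.

\bibitem{sww} D. \v Sari\'c, Y. Wang, C. Wolfram, \emph{Circle homeomorphisms with square summable diamond shears}, arXiv:2211.11497.

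\bibitem{st} J. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem{th} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\end{thebibliography}

\end{document}
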